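\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1:}\ \itshape}{\par\medskip}
\newenvironment{note}[1]{\par\medskip\noindent\textbf{#1:}\ }{\par\medskip}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\title{Weak Bounded Negativity and the Degree of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hao bounded the self-intersection of a reduced curve on a smooth complex projective surface $X$ from below in terms of the geometric genera of its components. We prove a lower bound that also grows with the degree. There is a constant $c=c(X)$ such that every integral curve $C$ of geometric genus $g$ satisfies $C^2\geq \frac1c H\cdot C-c(g+1)^\nu$ for some very ample $H$ with $H^2\leq c$, and similarly for reduced curves. Here $\nu=2$ for rational and elliptic ruled surfaces, $\nu=1$ otherwise, and both exponents are optimal. In particular, the negative curves of bounded genus on any $X$ are finite in number up to homeomorphisms of $X$.
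\end{abstract}

\section{Introduction}

Unless stated otherwise, surfaces are smooth, projective and defined over $\mathbb C$. We write $g(C)$ for the geometric genus of an integral curve $C$, and $\rho$ for the Picard number of the surface $X$. The background of this paper is the following open problem.

\begin{stmt}{Conjecture 1.1 (Bounded Negativity Conjecture)}
On every surface $X$, the self-intersection numbers of reduced curves are bounded from below.
\end{stmt}

Its weak form, in which the genus is restricted, was proved for $\kappa(X)\geq0$ in \textbf{[Bau1]}, \textbf{[Bau2]}, and for all surfaces by Hao.

\begin{stmt}{Theorem 1.2 (Hao [Hao])}
There is a constant $c=c(X)$ such that $C^2\geq-2g(C)-c$ for all integral curves $C\subset X$. Consequently, the self-intersections of the reduced curves whose components have geometric genus at most $g$ are bounded from below.
\end{stmt}

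See \textbf{[CF]} and \textbf{[MR]} for later variants. When $\kappa(X)\geq0$ more is known, by work that goes back to Lu and Miyaoka \textbf{[LM]}.

\begin{stmt}{Theorem 1.3 (Miyaoka [Miy], Ciliberto--Roulleau [CR])}
If $\kappa(X)\geq0$, there is $c=c(X)$ such that $K_X\cdot C\leq3g(C)+c\sqrt{g(C)+1}$ for all integral curves with $C^2<0$. If $X$ is of general type, it has only finitely many such curves of each genus.
\end{stmt}

Finiteness also holds on any surface for genus less than $b_1(X)/4$, by Chinburg and Stover \textbf{[CS]}. In general it fails, even up to automorphisms: the plane blown up at nine very general points has infinitely many $(-1)$-curves and no nontrivial automorphism. We show that the degree is nevertheless bounded on every surface, provided that the embedding may vary among embeddings of bounded degree. For a reduced curve $C$ with components $C_1,\dots,C_k$, put
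\[\gamma(C)=\sum_{i=1}^k\bigl(g(C_i)+1\bigr).\]

\begin{stmt}{Theorem 1.4}
Let $X$ be any surface. Put $\nu=2$ if $X$ is rational or birationally ruled over an elliptic curve, and $\nu=1$ otherwise. There is a constant $c=c(X)>0$ such that for every reduced curve $C\subset X$ there is a very ample divisor $H$ on $X$ with
\[H^2\leq c\qquad\text{and}\qquad C^2\ \geq\ \frac1c\,H\cdot C-c\,\gamma(C)^\nu .\]
\end{stmt}

Under the hypothesis of Hao's theorem, this bounds the pair $(X,C)$ itself as soon as $C^2$ is bounded from above.

\begin{stmt}{Theorem 1.5}
Fix a surface $X$ and integers $g,s$. Consider the reduced curves $C\subset X$ with $C^2\leq s$ whose components have geometric genus at most $g$. Exclude the disconnected ones that are contained in a union of fibres of a fibration of $X$ over a curve. Then each remaining curve has degree at most $d(X,g,s)$ in some projective embedding of $X$ of degree at most $c(X)$. These curves form finitely many orbits under the homeomorphism group of $X$.
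\end{stmt}

For instance, only finitely many groups $\pi_1(X\setminus C)$ occur. Unions of fibres of a ruling show that the exclusion is necessary. On the way we also halve the coefficient of the genus in Theorem 1.2. For $\kappa(X)\geq0$ this follows from Theorem 1.3.

\begin{stmt}{Theorem 1.6}
On any surface $X$, integral curves satisfy $C^2\geq-g(C)-c\sqrt{g(C)+1}$ with $c=c(X)$. Reduced curves whose components have geometric genus at most $g$ satisfy $C^2\geq-(\rho-1)(g+c\sqrt{g+1})$.
\end{stmt}

\begin{note}{Remark 1.7}
Section 6 shows that neither value of $\nu$ can be lowered, even for integral curves with $C^2<0$. It also shows that the constant in Theorem 1.4 cannot depend only on the Chern numbers. Our proof for rational surfaces uses a field of definition of $X$, through Merel's theorem on torsion points. We do not settle Conjecture 1.1, and we do not obtain a lower bound for $C^2$ that is sublinear in the genus.
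\end{note}

The proof first bounds $K_X\cdot C$ by Langer's inequality \textbf{[Lan]}. Giving $C$ a small coefficient in such an inequality is an idea of \textbf{[Lan]} and \textbf{[Miy]}. We then choose $H$ according to the Kodaira dimension. For $\kappa(X)=0$ we use the cone theorem of Sterk, Namikawa, Kawamata and Totaro. For $\kappa(X)=-\infty$ we use the classical method of minimizing the degree over birational models; see \textbf{[Iit]} and \textbf{[CC]}. Related estimates for smooth irreducible curves on rational surfaces occur in work of Iitaka and Matsuda \textbf{[Iit]}, \textbf{[Mat]}.

\section{Reduced curves in an arbitrary surface $X$}

We write $a\ll b$ if $a\leq cb$ for a positive constant $c$ depending only on $X$, and $a=O(b)$ if $|a|\ll b$. For a reduced curve $C$ put
\[\gamma=\gamma(C),\qquad C^2_+=\max(C^2,0),\qquad \Sigma=\gamma+C^2_+,\qquad \Lambda=\gamma+\sqrt{C^2_+}.\]
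Thus $1\leq\Lambda\leq\Sigma\leq\Lambda^2$, and $C$ has at most $\gamma$ components. On any surface, a reduced divisor $C$ and an integral curve $\Theta$ satisfy
\begin{equation}\label{red}
C\cdot\Theta\geq\min(0,\Theta^2).
\end{equation}

\subsection{The canonical degree}

\begin{stmt}{Theorem 2.1.1 (Langer)}
Let $C=\sum C_i$ be reduced, and let $0<\alpha\leq1$ be rational with $\alpha\operatorname{mult}_pC\leq1$ for all $p$. If a positive multiple of $K_X+\alpha C$ is effective, then
\[(K_X+\alpha C)^2\leq3c_2(X)+6\alpha\sum_i(g(C_i)-1)+\frac34\alpha^2\sum_{p\in\operatorname{Sing}C}(\operatorname{mult}_pC)^2.\]
\end{stmt}

This is \textbf{[Lan, Theorem 0.3]} for the boundary $\alpha C$. The condition on multiplicities makes the pair log canonical, and we have used that the number of branches at a point is at most the multiplicity.

\begin{stmt}{Proposition 2.1.2}
Every reduced curve satisfies $K_X\cdot C\leq3\gamma+O(\sqrt\Sigma)$. In particular $K_X\cdot C\ll\Lambda$ and $-C^2\ll\gamma$.
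\end{stmt}

\begin{proof}
Put $t=K_X\cdot C$. Let $\delta\geq0$ be the sum of the delta invariants of the singularities of $C$. The genus formula reads
\begin{equation}\label{genus}
t+C^2=2\sum_i(g(C_i)-1)+2\delta .
\end{equation}
For the first assertion we may assume $t>0$. If $-K_X$ is big, it is equivalent to a fixed effective $\QQ$-divisor, and \eqref{red} gives $t\ll1$. So assume that $-K_X$ is not big.

Put $W=t+\Sigma$ and $\alpha=1/\lceil2\sqrt W\rceil$. By \eqref{genus}, $\delta\leq W$ and $-C^2\leq2W$. A singular point of multiplicity $m$ contributes at least $m(m-1)/2\geq m^2/4$ to $\delta$. Hence
\[\sum_{p\in\operatorname{Sing}C}(\operatorname{mult}_pC)^2\leq4W\leq\alpha^{-2},\]
and in particular $\alpha\operatorname{mult}_pC\leq1$ everywhere. We claim that
\[(K_X+\alpha C)^2\leq3|c_2(X)|+6\alpha\gamma+1 .\]
This is clear if the left side is at most $0$. Otherwise one of $\pm(K_X+\alpha C)$ is big by Riemann--Roch. The minus sign would make $-K_X$ big, so Theorem 2.1.1 applies and gives the claim.

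Since $-\alpha^2C^2\leq1/2$, we get $2\alpha t\leq6\alpha\gamma+O(1)$, that is, $t\leq3\gamma+O(\sqrt W)$. Then $W\leq4\Sigma+O(\sqrt W)$, so $W\ll\Sigma$. This proves the bounds on $t$. Finally, if $C^2<0$, then \eqref{genus} gives $-C^2\leq t+2\gamma\ll\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem 1.6]
For an integral curve with $C^2<0$ we have $\Sigma=\gamma=g(C)+1$. By \eqref{genus} and Proposition 2.1.2,
\[-C^2\leq K_X\cdot C-2g(C)+2\leq g(C)+O(\sqrt{g(C)+1}).\]
For a reduced curve we follow \textbf{[Bau1]} and \textbf{[Hao]}. In the Zariski decomposition $C=P+N$, the negative part $N=\sum a_i\Theta_i$ involves at most $\rho-1$ components of $C$, and $0<a_i\leq1$. Now use $C^2\geq N^2\geq\sum a_i^2\Theta_i^2$.
\end{proof}

\subsection{Passing to a blow-down}

Let $\pi:X\to S$ be a birational morphism of surfaces. It is a sequence of blow-ups at points $p_1,\dots,p_r$, possibly infinitely near, with $r<\rho$. Let $E_i$ be the total transform of the $i$-th exceptional curve. Put $\bar C=\pi_*C$, which is reduced or zero. Then
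\[C=\pi^*\bar C-\sum m_iE_i,\qquad K_X=\pi^*K_S+\sum E_i,\qquad m_i=C\cdot E_i .\]
Let $n_i\geq0$ be the multiplicity at $p_i$ of the strict transform of $\bar C$. The curve $C$ may contain exceptional curves, but at most two earlier ones pass through $p_i$, and they are smooth. Therefore
\begin{equation}\label{mn}
n_i-1\leq m_i\leq n_i+2 .
\end{equation}

\begin{stmt}{Lemma 2.2.1}
If $A$ is very ample on $S$, then $H=2^r\pi^*A-\sum2^{r-i}E_i$ is very ample on $X$. Moreover $H^2\leq4^rA^2$ and $H\cdot C\leq2^r(A\cdot\bar C+1)$.
\end{stmt}

\begin{proof}
For a single blow-up $\sigma$ with exceptional curve $E$, the systems $|\sigma^*A|$ and $|\sigma^*A-E|$ embed the blow-up in a product of projective spaces. So $2\sigma^*A-E$ is very ample. Now use induction and $m_i\geq-1$.
\end{proof}

Proposition 2.1.2 gives $C_+^2\leq C^2+O(\gamma)$. By Lemma 2.2.1, Theorem 1.4 therefore follows from the next statement, which we prove in Sections 3 and 4.

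\begin{stmt}{Theorem 2.2.2}
For every reduced curve $C\subset X$ there are a birational morphism $\pi:X\to S$ and a very ample divisor $A$ on $S$ such that $A^2\ll1$ and $A\cdot\bar C\ll\gamma^\nu+C^2_+$.
\end{stmt}

The required bound is $\Sigma$ when $\nu=1$, and is comparable to $\Lambda^2$ when $\nu=2$. We will twice use the following result.

\begin{stmt}{Theorem 2.2.3 (Totaro [Tot1, Theorem 2.1])}
Three pairwise disjoint integral curves with proportional numerical classes are positive rational multiples of fibres of one fibration over a curve.
\end{stmt}

\section{Surfaces $X$ with $\kappa(X)\geq0$}

Let $\pi:X\to S$ be the minimal model, and fix a very ample divisor $A$ on $S$. We will show that $A\cdot\bar C\ll\Sigma$ after composing $\pi$ with a suitable automorphism of $S$.

We have $K_X\cdot C=K_S\cdot\bar C+\sum m_i$, where $K_S$ is nef and $m_i\geq-1$. So Proposition 2.1.2 gives
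\begin{equation}\label{nonneg}
K_S\cdot\bar C+\sum|m_i|\ll\Sigma .
\end{equation}

Suppose that $F$ is the general fibre of one of a fixed finite set of fibrations of $S$, and put $l=F\cdot\bar C$. Then
\begin{equation}\label{fib}
A\cdot\bar C\ll\gamma\quad\text{if } l=0,\qquad\qquad \bar C^2\ll l\,\Sigma\quad\text{if } l\geq1 .
\end{equation}
Indeed, if $l=0$, each component of $\bar C$ has degree at most $A\cdot F$. Suppose $l\geq1$. At any point the horizontal part of $\bar C$ has multiplicity at most $l$, and the vertical part has bounded multiplicity. Thus $m_i=O(l)$ by \eqref{mn}. Now apply \eqref{nonneg} to $\bar C^2=C^2+\sum m_i^2$.

\subsection{Surface $X$ with $\kappa(X)=2$}

Write $K_S\equiv\varepsilon A+D$, with $\varepsilon>0$ and $D$ a fixed effective $\QQ$-divisor. By \eqref{red} and \eqref{nonneg}, $\varepsilon A\cdot\bar C\leq K_S\cdot\bar C+O(1)\ll\Sigma$.

\subsection{Surface $X$ with $\kappa(X)=1$}

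Let $F$ be the general fibre of the elliptic fibration $S\to B$. The class of $K_S$ is a positive multiple of $F$, so $l=F\cdot\bar C\ll\Sigma$. By \eqref{fib} we may assume $l\geq1$. Fix a norm on $N^1(S)_{\mathbb R}$, and let $V$ be the span of the fibre components.

A divisor $D$ with $D\cdot F=0$ has degree zero on the generic fibre, so it defines a translation of that genus one curve. As $S$ is minimal, the translation extends to an automorphism $\tau_D$ of $S$. On the generic fibre, $\tau_{D*}\bar C$ is linearly equivalent to $\bar C+lD$. Hence
\[\tau_{D*}\bar C\equiv\bar C+lD\pmod V .\]
The classes of such $D$ form a full lattice in the hyperplane $F^\perp$, and this hyperplane contains $\bar C/l-A/(A\cdot F)$. After composing $\pi$ with a suitable $\tau_D$, we therefore have $\bar C\equiv\xi+v$ with $\|\xi\|\ll l$ and $v\in V$.

The intersection numbers of $\bar C$ with the components of a reducible fibre are bounded from below by \eqref{red}. Their sum, weighted by the multiplicities, is $l$. So they are $O(l)$, and the same holds for $v$. By Zariski's lemma the intersection form on $V/\mathbb RF$ is negative definite. Thus $\bar C\equiv aF+\xi'$ with $a\in\mathbb R$ and $\|\xi'\|\ll l$.

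Now $\bar C^2=2al+O(l^2)$, so \eqref{fib} gives $a\ll\Sigma$. Hence $A\cdot\bar C=aA\cdot F+O(l)\ll\Sigma$.

\subsection{Surface $X$ with $\kappa(X)=0$}

\begin{stmt}{Theorem 3.3.1 ([Tot2, Section 3])}
Let $Y$ be a normal projective surface with at most rational double points and $K_Y\equiv0$. Then $Y$ has finitely many birational contractions up to $\operatorname{Aut}(Y)$. Its cone of nef effective classes is the union of the $\operatorname{Aut}(Y)$-translates of a rational polyhedral cone $\Pi$. Every nef effective divisor on $Y$ is semiample.
\end{stmt}

Let $\bar C=P+N$ be the Zariski decomposition. Here $P$ is nef and effective, and $N$ has coefficients in $[0,1]$. The support of $N$ is a negative definite configuration of $(-2)$-curves. Let $\varphi:S\to Y$ contract it to rational double points. Then $P$ is pulled back from $Y$.

By Theorem 3.3.1 for $S$, after an automorphism we may assume that $\varphi$ belongs to a fixed finite list. Automorphisms of $Y$ lift to its minimal resolution $S$. So we may also assume that $P\in\varphi^*\Pi$, where $\Pi$ is the cone given by the theorem for $Y$. Then $A\cdot N=O(1)$, $N^2=O(1)$, and
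\[P\equiv\sum a_jD_j,\qquad a_j\geq0 .\]
The $D_j$ are nonzero base point free divisors pulled back from $Y$, taken from a fixed finite list. Let $a_1$ be the largest coefficient. It suffices to treat the following two cases.

\medskip\noindent\textbf{Case I: $D_1^2>0$.} By \eqref{nonneg},
\[a_1^2\leq P^2=C^2+\sum m_i^2+O(1)\ll\Sigma^2 .\]
So $A\cdot\bar C\ll a_1+1\ll\Sigma$.

\medskip\noindent\textbf{Case II: $D_1^2=0$.} Then $D_1$ is numerically a positive integer multiple of the fibre $F$ of one of finitely many fibrations, and $l=F\cdot\bar C=F\cdot P$. If $l=0$, we are done by \eqref{fib}. Otherwise \eqref{fib} gives
\[a_1l\leq a_1D_1\cdot P\leq P^2=\bar C^2+O(1)\ll l\,\Sigma ,\]
and again $A\cdot\bar C\ll\Sigma$. This proves Theorem 2.2.2 when $\kappa(X)\geq0$.

\section{Surfaces $X$ with $\kappa(X)=-\infty$}

\subsection{Ruled models}

\begin{stmt}{Lemma 4.1.1}
Let $X\to B$ be a fibration with general fibre $F\cong\PP^1$, and put $x=F\cdot C/2$. There is a birational morphism $\pi:X\to S$ over $B$ onto a $\PP^1$-bundle such that $m_i\leq x+\rho$ for all $i$.
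\end{stmt}

\begin{proof}
Since $K_X\cdot F=-2$, a reducible fibre contains either two $(-1)$-curves, or one of multiplicity at least two. So one of its $(-1)$-curves has intersection number at most $x$ with the horizontal part of $C$. Its intersection number with the vertical part is at most $\rho$, because the fibre is a normal crossing tree with at most $\rho$ components. Contract this curve and repeat.
\end{proof}

For such a model write $\bar C\equiv-xK_S+yF$. Then
\begin{equation}\label{ruled}
C^2=x^2K_S^2+4xy-\sum m_i^2,\qquad K_X\cdot C=-xK_S^2-2y+\sum m_i .
\end{equation}

Only finitely many ruled surfaces $S$ occur. If $X$ is irrational, the ruling is unique and its reducible fibres have finitely many components. If $S=\FF_e$, then $X$ contains a smooth rational curve of self-intersection at most $-e$, so $e\ll1$ by Theorem 1.6. Fix a very ample divisor $A$ on each such $S$. Then
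\begin{equation}\label{xbound}
A\cdot\bar C\ll x+\Sigma .
\end{equation}
Indeed, if $x=0$, then $\bar C$ consists of at most $\gamma$ fibres. Otherwise $x\geq1/2$ and $m_i=O(x)$, so the first formula in \eqref{ruled} gives $y\ll x+C_+^2$.

\subsection{Surface $X$ ruled over a curve $B$ of positive genus}

If $g(B)\geq2$, the Riemann--Hurwitz formula for the horizontal components of $C$ gives $2x\leq\gamma$. Then \eqref{xbound} proves Theorem 2.2.2.

Let $g(B)=1$, so that $K_S^2=0$. By \eqref{xbound} we are done whenever $x\ll\Lambda^2$. So assume $x\geq\max(\Lambda,2\rho)$. From \eqref{ruled},
\[C^2+2xK_X\cdot C=\sum m_i(2x-m_i).\]
The left side is $\ll x\Lambda$. On the right, $m_i\geq-1$ and $2x-m_i\geq x/2$. Hence $\sum|m_i|\ll\Lambda$, and
\[4xy=C^2+\sum m_i^2=O(\Lambda^2).\]
As $2y=-K_S\cdot\bar C$ is an integer, either $x\ll\Lambda^2$ or $y=0$.

Suppose $y=0$, so that $\bar C\equiv-xK_S$. If $-K_S$ is not nef, apply \eqref{red} to a fixed curve $\Theta\subset S$ with $K_S\cdot\Theta>0$. This gives $x\ll1$.

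If $-K_S$ is nef, every component $D$ of $\bar C$ has $K_S\cdot D=0$. Such a curve dominates $B$, so $D^2=2p_a(D)-2\geq0$. By the Hodge Index Theorem its class is proportional to $K_S$. The integral curves on $S$ with this property are pairwise disjoint. By Theorem 2.2.3, either there are at most two of them, or they all lie in fibres of one fibration. In both cases their degrees are bounded, so $A\cdot\bar C\ll\gamma$.

\subsection{Rational surfaces with nef anticanonical class}

In this subsection $Z$ is a rational surface with $-K_Z$ nef and $K_Z^2=0$. Riemann--Roch gives a divisor $D\in|-K_Z|$. The class $K_Z$ is primitive, since $Z$ contains a $(-1)$-curve. The form on $K_Z^\perp$ is negative semidefinite with radical $\mathbb ZK_Z$. We call an integral curve $\Theta$ \emph{$K$-trivial} if $K_Z\cdot\Theta=0$. All components of $D$ are $K$-trivial.

\begin{stmt}{Lemma 4.3.1}
One of the following holds.

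(a) For some $m\geq1$, the system $|-mK_Z|$ is the pencil of fibres of a relatively minimal elliptic fibration, and $h^0(-jK_Z)=1$ for $0<j<m$.

(b) We have $h^0(-mK_Z)=1$ for all $m\geq1$. The $K$-trivial curves not contained in $D$ are disjoint from $D$, and form a finite negative definite configuration of $(-2)$-curves.
\end{stmt}

\begin{proof}
Suppose that $h^0(-mK_Z)\geq2$, with $m$ minimal. The moving part of $|-mK_Z|$ is nef and orthogonal to $K_Z$, so it is an integer multiple of $-K_Z$. By minimality there is no fixed part. As $K_Z^2=0$, there are no base points. The fibre class of the Stein factorization is also a multiple of $-K_Z$, so it equals $-mK_Z$. Adjunction now gives (a).

Otherwise, let $R$ be a nonzero integral combination of $K$-trivial curves not contained in $D$. These curves are disjoint from $D$, since their intersection with $D$ is zero. Write $R=R_+-R_-$ with $R_\pm$ effective and without common components. If $R^2=0$, then $R_+^2=R_-^2=0$. One of $R_\pm$ is then a member of some $|-mK_Z|$, $m\geq1$, different from $mD$. This is a contradiction. So $R^2<0$, and (b) follows.
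\end{proof}

To bound $m$ in case (a) we need an arithmetic result.

\begin{stmt}{Theorem 4.3.2 (Merel [Mer])}
The order of a rational torsion point of an elliptic curve over a number field of degree at most $d$ is bounded in terms of $d$.
\end{stmt}

\begin{stmt}{Lemma 4.3.3}
If $\psi:X\to Z$ is a birational morphism and $Z$ is as in (a), then $m\ll1$.
\end{stmt}

\begin{proof}
Assume $m\geq2$. Since $D$ is primitive, $mD$ is a fibre of multiplicity exactly $m$. By \textbf{[BHPV, III.8.3 and V.7]}, $D$ is reduced of Kodaira type $I_n$ with $n\geq0$, and $\mathcal O_D(D)$ has order exactly $m$ in $\operatorname{Pic}^0(D)$.

Choose a finitely generated field $k_0\subset\mathbb C$ over which $X$ and a basis of $\operatorname{Pic}(X)$ are defined. It has some finite degree $d$ over a purely transcendental field $\QQ(t_1,\dots,t_w)$. These choices depend only on $X$.

The morphism $\psi$ is given by the complete linear system of a line bundle on $X$, so $Z$ has a model over $k_0$. The unique anticanonical divisor $D$ is defined over $k_0$ as well. Thus $\mathcal O_D(D)$ is a $k_0$-point of order $m$ of $J=\operatorname{Pic}^0_{D/k_0}$. The group $J$ is a one-dimensional torus or an elliptic curve.

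A one-dimensional torus splits over an extension of degree at most two. In that case a primitive $m$-th root of unity has degree at most $2d$ over $\QQ(t_1,\dots,t_w)$, hence over $\QQ$. This bounds $m$.

If $J$ is an elliptic curve, spread it out, together with its torsion point, over a scheme that is finite \'etale of degree $d$ over a nonempty open subset of $\mathbb A^w_{\QQ}$. Specialize at a point lying over a rational point of this subset. The residue field is a number field of degree at most $d$. In characteristic zero the specialized torsion point still has order $m$. So Theorem 4.3.2 bounds $m$.
\end{proof}

\begin{stmt}{Proposition 4.3.4}
If $X\to Z$ is a birational morphism, there is a very ample divisor $A'$ on $Z$ such that $A'^2\ll1$ and $A'\cdot\Theta\ll1$ for every $K$-trivial curve $\Theta$.
\end{stmt}

\begin{proof}
The surface $Z$ maps birationally onto some $\FF_e$, and $e\ll1$ as in Section 4.1. The formula of Lemma 2.2.1 gives a very ample $A_0$ on $Z$ with $A_0^2\ll1$ and $A_0\cdot D\ll1$.

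In case (a), each $K$-trivial curve lies in a fibre. So $A_0\cdot\Theta\leq mA_0\cdot D\ll1$ by Lemma 4.3.3, and we take $A'=A_0$.

In case (b), let $\Theta_j$ be the $K$-trivial curves outside $D$. They form an ADE configuration of rank at most $9$. So the absolute value $n$ of its determinant is bounded; put $n=1$ if the configuration is empty. By Cramer's rule there is an integral combination $\xi$ of the $\Theta_j$ with $(nA_0+\xi)\cdot\Theta_j=n$ for all $j$. Put $b=nA_0\cdot D$, and choose $a\in\mathbb Z$ so that
\[L=nA_0+\xi+aD\qquad\text{satisfies}\qquad b^2<L^2\leq b^2+2b .\]
This is possible because increasing $a$ by one increases $L^2$ by $2b$. We have $L\cdot D=b$, and $0<L\cdot\Theta\leq b$ for every $K$-trivial curve $\Theta$.

Let $G$ be any other integral curve, so that $K_Z\cdot G<0$. If $G^2\geq0$, then $L\cdot G>0$, because $L$ lies in the positive cone. If $G^2<0$, then $G$ is a $(-1)$-curve. Then $L-bG\in K_Z^\perp$, so $(L-bG)^2\leq0$. This gives $2bL\cdot G\geq L^2-b^2>0$.

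So $L$ is ample by the Nakai criterion. By Reider's theorem \textbf{[Rei]}, $K_Z+4L$ is very ample whenever $L$ is ample. The divisor $A'=K_Z+4L$ has the required properties.
\end{proof}

\subsection{Arbitrary rational surface $X$}

Consider all birational morphisms $\pi:X\to S$, where $S$ is $\PP^2$ or a surface $\FF_e$ with a chosen ruling. Write $\bar C\equiv-xK_S+yF$, with the convention that $y=0$ and $F=0$ on $\PP^2$. Since $6x$ is a nonnegative integer, we can choose $\pi$ with $x$ minimal. If $S$ is ruled, we also choose $\pi$ as in Lemma 4.1.1, which does not change $x$.

Formulas \eqref{ruled} and \eqref{xbound} hold for $\PP^2$ too. So we are done whenever $x\ll\Lambda^2$, and we assume from now on that $x\geq\max(\Lambda,12)$.

\begin{stmt}{Lemma 4.4.1}
We have $y\geq-2$, and $m_i\leq x+O(1)$ for all $i$.
\end{stmt}

\begin{proof}
Let $S=\PP^2$. If $p_i$ is a point of $\PP^2$ itself, blowing it up gives a ruled model with invariant $(3x-n_i)/2$. By minimality $n_i\leq x$. The numbers $n_i$ do not increase when we pass to infinitely near points, so \eqref{mn} gives $m_i\leq x+2$ for all $i$.

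Let $S=\FF_e$. Only the bound on $y$ needs proof. If $e=0$, the other ruling has invariant $x+y/2$. If $e=1$, the contraction to $\PP^2$ has invariant $x+y/3$. In both cases $y\geq0$. If $e\geq2$, then \eqref{red} for the negative section gives $(2-e)x+y\geq-e$, so $y\geq-2$.
\end{proof}

Let $I=\{i:n_i>x/2\}$. Put $u_i=x-m_i$ for $i\in I$, and $u_i=m_i$ for $i\notin I$. By \eqref{mn} and Lemma 4.4.1, $-O(1)\leq u_i\leq x/2+2$. In particular $x-u_i\geq x/3$. From \eqref{ruled},
\[C^2+xK_X\cdot C=2xy+\sum u_i(x-u_i).\]
The left side is $\ll x\Lambda$, and every term on the right is at least $-O(x)$. Therefore
\begin{equation}\label{small}
|y|+\sum|u_i|\ll\Lambda .
\end{equation}

If $i\in I$ and $p_i$ is infinitely near to $p_j$, then $j\in I$. So we can blow up only the points indexed by $I$. This factors $\pi$ through a birational morphism $\psi:X\to Z$. Put $T=-\psi^*K_Z=-\pi^*K_S-\sum_{i\in I}E_i$. Then
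\[C\equiv xT+\eta,\qquad \eta=y\,\pi^*F+\sum_{i\in I}u_iE_i-\sum_{i\notin I}u_iE_i .\]
By \eqref{small}, $T\cdot\eta=O(\Lambda)$ and $\eta^2=O(\Lambda^2)$. Also $C^2=O(\Lambda^2)$ by Proposition 2.1.2. Hence
\begin{equation}\label{cusp}
x^2T^2+2x\,T\cdot\eta=O(\Lambda^2).
\end{equation}

\medskip\noindent\textbf{Case I: $T^2\neq0$.} Then \eqref{cusp} gives $x\ll\Lambda$.

\medskip\noindent\textbf{Case II: $T^2=0$ and $T\cdot C\neq0$.} Then $T\cdot\eta=T\cdot C$ is a nonzero integer, and \eqref{cusp} gives $x\ll\Lambda^2$.

\medskip\noindent\textbf{Case III: $T^2=T\cdot C=0$ and $-K_Z$ is not nef.} By Riemann--Roch, $|-K_Z|$ has a member. Some component $\Theta$ of it satisfies $K_Z\cdot\Theta\geq1$. Either $\Theta$ is exceptional over $S$, or it is the strict transform of a component of an anticanonical divisor of $S$. Such a component has bounded degree and bounded multiplicities, since $S$ belongs to a finite list. In both cases $\psi^*\Theta$ has bounded coordinates in $\pi^*\operatorname{Pic}(S)\oplus\bigoplus\mathbb ZE_i$. By \eqref{red} and \eqref{small},
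\[-O(1)\leq\psi_*C\cdot\Theta=(xT+\eta)\cdot\psi^*\Theta\leq-x+O(\Lambda).\]
So $x\ll\Lambda$.

\medskip\noindent\textbf{Case IV: $T^2=T\cdot C=0$ and $-K_Z$ is nef.} Every component of $\psi_*C$ is $K$-trivial. Proposition 4.3.4 gives a very ample $A'$ on $Z$ with $A'^2\ll1$ and $A'\cdot\psi_*C\ll\gamma$. We use $\psi$ and $A'$ in place of $\pi$ and $A$.

\medskip
This completes the proof of Theorem 2.2.2, and hence of Theorem 1.4. \qed

\section{Reduced curves with arbitrarily many components}

\begin{proof}[Proof of Theorem 1.5]
Here ``bounded'' means bounded in terms of $X$, $g$ and $s$. We first bound the number of components of $C=\sum C_i$. By Theorem 1.6, $C_i^2\geq-b$ with $b>0$ bounded.

Let $n$ be the number of components with $C_i^2<0$. By the Hodge Index Theorem, among any $\rho$ of them there are two that meet. If $n\geq\rho$, counting over the subsets of size $\rho$ gives at least $n(n-1)/\rho^2$ meeting pairs. Then
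\[s\geq C^2\geq-nb+2n(n-1)/\rho^2 .\]
So $n$ is bounded. Next,
\[\sum_{C_i^2>0}C_i^2+2\sum_{i<j}C_i\cdot C_j\leq s+nb .\]
Hence all but boundedly many components have self-intersection zero and meet no other component.

Suppose there are three components of this last kind. Their classes are proportional by the Hodge Index Theorem. By Theorem 2.2.3 they are multiples of fibres of a fibration. Then $C$ is disconnected and all its components lie in fibres, which is the excluded case. So the number of components is bounded, and so is $\gamma(C)$.

Theorem 1.4 now gives a very ample $H$ with $H^2\leq c$ and $H\cdot C$ bounded. The system $|H|$ embeds $X$ in a projective space of dimension at most $c+1$. There $X$ and $C$ are cut out, as sets, by equations of bounded degree. So the pairs $(X,C)$ are members of one semialgebraic family of pairs. By Hardt's theorem \textbf{[Har]}, such a family has finitely many homeomorphism types. This is the last assertion.
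\end{proof}

\section{Optimality of Theorem 1.4}

The following construction is modelled on the exceptional tangential covers of Treibich and Verdier \textbf{[TV]}. Note that if $H$ is very ample and $H^2\leq c$, then $|K_X\cdot H|$ is bounded in terms of $c$, by the genus formula for a hyperplane section.

\begin{stmt}{Theorem 6.1}
There are a rational surface, and a surface birationally ruled over an elliptic curve, each containing integral curves $C_j$ with $C_j^2=-2$ and $g(C_j)\to\infty$, with the following property. For every $c$ there is $\varepsilon>0$ such that $H\cdot C_j\geq\varepsilon\,g(C_j)^2$ for all large $j$ and all very ample $H$ with $H^2\leq c$.
\end{stmt}

\begin{proof}
Let $\Gamma$ be an elliptic curve, with divisors $h_1,h_2$ of degree two such that $h_2-h_1$ is not torsion. They embed $\Gamma$ in $\PP^1\times\PP^1$ as an anticanonical curve. Blow up each of the four ramification points of $|h_1|$ twice along $\Gamma$, and call the result $Y$.

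The strict transform $\Gamma\in|-K_Y|$ has normal bundle $\mathcal O_\Gamma(2h_2-2h_1)$, which has degree zero and is not torsion. So $Y$ is as in Lemma 4.3.1(b), with $D=\Gamma$. The first ruling of $Y$ has four fibres of the form $\Theta+2G+\Theta'$, where $G$ is a $(-1)$-curve and $\Theta,\Theta'$ are disjoint $(-2)$-curves.

Let $B\to\PP^1$ be the double cover branched at two, or at all four, of the corresponding points. Let $\phi:X\to Y$ be the normalized base change. It is a double cover whose branch curve $R$ is a disjoint union of $(-2)$-curves. So $X$ is smooth and ruled over $B$, where $g(B)=0$ or $1$, and $K_X\equiv\phi^*(K_Y+R/2)$.

By Lemma 4.3.1(b) there is an integral combination $v$ of the $(-2)$-curves of $Y$ that is positive on each of them. Fix a $(-1)$-curve $G$ and put
\[G_j=G+jv-\bigl(j\,G\cdot v+j^2v^2/2\bigr)\Gamma .\]
Then $G_j^2=K_Y\cdot G_j=-1$, and $G_j$ is effective by Riemann--Roch. For large $j$ it is positive on all $K$-trivial curves. Write a member of $|G_j|$ as $G'+Q$, where $G'$ is integral, $K_Y\cdot G'=-1$, and the components of $Q$ are $K$-trivial. If $Q\neq0$, then $G'^2=-1-2G_j\cdot Q+Q^2\leq-3$, contrary to adjunction. So $G_j$ is a $(-1)$-curve.

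The curve $C_j=\phi^*G_j$ is reduced, and
\[C_j^2=-2,\qquad K_X\cdot C_j=j\,R\cdot v+O(1),\qquad R\cdot v>0 .\]
If $C_j$ were reducible, it would consist of two rational curves of negative self-intersection, each of canonical degree $K_X\cdot C_j/2$. Proposition 2.1.2 excludes this for large $j$. The same proposition gives $g(C_j)\to\infty$, and the genus formula gives $g(C_j)\ll j$.

Now let $H$ be very ample with $H^2\leq c$, and allow constants to depend on $c$. The nef class $T=\phi^*\Gamma$ satisfies $T^2=K_X\cdot T=0$ and $T\cdot C_j=2$. Put $t=H\cdot T\geq1$ and write
\[C_j\equiv aT+\frac2tH+\eta,\qquad K_X\equiv bT+\zeta,\]
with $\eta,\zeta$ in the negative definite space $\langle T,H\rangle^\perp$. Then $b=K_X\cdot H/t=O(1)$, $\zeta^2=K_X^2$, and $K_X\cdot C_j=2b+\zeta\cdot\eta$. The Cauchy--Schwarz inequality gives $j^2\ll-\eta^2$ for large $j$. From
\[-2=C_j^2=4a+4H^2/t^2+\eta^2\]
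we get $j^2\ll a$. Since $H\cdot C_j\geq at\geq a$, the theorem follows.
\end{proof}

So the exponent $\nu=2$ cannot be lowered in either of the two classes where it occurs.

\begin{note}{Example 6.2}
The exponent $\nu=1$ cannot be lowered either. Take a double cover $X'$ of one of the surfaces above, branched along a very general, sufficiently ample curve. Then $X'$ has ample canonical class. The preimages $C_j'$ of the $C_j$ are integral, with $C_j'^2=-4$ and $g(C_j')\to\infty$. Very ample divisors $H$ with $H^2\leq c$ have bounded canonical degree, so they lie in finitely many numerical classes. Hence $2g(C_j')-2\leq K_{X'}\cdot C_j'\ll H\cdot C_j'$, with a constant depending on $c$.
\end{note}

\begin{note}{Example 6.3}
The constant in Theorem 1.4 cannot be chosen uniformly for the blow-ups of $\PP^2$ at ten points. Blow up nine points of a smooth cubic so that its strict transform has normal bundle of order $m$. This gives a surface $Z$ as in Lemma 4.3.1(a). Let $X$ be the blow-up of $Z$ at a general point, with exceptional curve $E$, and let $T$ be the pull-back of $-K_Z$. The strict transform of the fibre through that point is an elliptic curve
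\[C\equiv mT-E=(m-1)T-K_X,\qquad C^2=-1 .\]
For $H$ very ample with $H^2\leq c$, we get $H\cdot C\geq m-1-K_X\cdot H$. This tends to infinity with $m$.
\end{note}

\section*{References}
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\textbf{[Bau1]} Th. Bauer et al. Negative curves on algebraic surfaces. Duke Math. J. 162 (2013).

\textbf{[Bau2]} Th. Bauer et al. Recent developments and open problems in linear series. Contributions to Algebraic Geometry, EMS, 2012, 93--140.

\textbf{[BHPV]} W. Barth, K. Hulek, C. Peters, A. Van de Ven. Compact Complex Surfaces, 2nd ed. Springer, 2004.

\textbf{[CC]} A. Calabri, C. Ciliberto. Birational classification of curves on rational surfaces. arXiv:0906.4963.

\textbf{[CF]} C. Ciliberto, C. Fontanari. A remark on the canonical degree of curves on smooth projective surfaces. arXiv:2305.17923.

\textbf{[CR]} C. Ciliberto, X. Roulleau. On finiteness of curves with high canonical degree on a surface. Geom. Dedicata 183 (2016), 33--42.

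\textbf{[CS]} T. Chinburg, M. Stover. Negative curves of small genus on surfaces. arXiv:1105.1154.

\textbf{[Hao]} F. Hao. Weak bounded negativity conjecture. Proc. Amer. Math. Soc. 147 (2019), 3233--3238.

\textbf{[Har]} R. Hardt. Semi-algebraic local-triviality in semi-algebraic mappings. Amer. J. Math. 102 (1980).

\textbf{[Iit]} S. Iitaka. Birational geometry of plane curves. Tokyo J. Math. 22 (1999).

\textbf{[Lan]} A. Langer. Logarithmic orbifold Euler numbers of surfaces with applications. Proc. London Math. Soc. 86 (2003). Numbering as in arXiv:math/0012180.

\textbf{[LM]} S. S.-Y. Lu, Y. Miyaoka. Bounding curves in algebraic surfaces by genus and Chern numbers. Math. Res. Lett. 2 (1995), 663--676.

\textbf{[Mat]} O. Matsuda. On numerical types of algebraic curves on rational surfaces. Tokyo J. Math. 24 (2001).

\textbf{[Mer]} L. Merel. Bornes pour la torsion des courbes elliptiques sur les corps de nombres. Invent. Math. 124 (1996).

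\textbf{[Miy]} Y. Miyaoka. The orbibundle Miyaoka--Yau--Sakai inequality and an effective Bogomolov--McQuillan theorem. Publ. RIMS 44 (2008), 403--417.

\textbf{[MR]} S. Misra, N. Ray. On weak bounded negativity conjecture. arXiv:2408.15187.

\textbf{[Rei]} I. Reider. Vector bundles of rank 2 and linear systems on algebraic surfaces. Ann. of Math. 127 (1988).

\textbf{[Tot1]} B. Totaro. The topology of smooth divisors and the arithmetic of abelian varieties. Michigan Math. J. 48 (2000).

\textbf{[Tot2]} B. Totaro. The cone conjecture for Calabi--Yau pairs in dimension two. Duke Math. J. 154 (2010). Numbering as in arXiv:0901.3361.

\textbf{[TV]} A. Treibich, J.-L. Verdier. Solitons elliptiques. The Grothendieck Festschrift, Vol. III, Birkh\"auser, 1990.

\end{document}
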